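\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,a4wide}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ini}{in}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\title{How {\em negative} can a semidegree on $\cc[x,y]$ be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mondal proved that a divisorial semidegree $\delta$ takes a negative value on $\cc[x,y]$ iff it is negative on its last key form. We show that for very general $\delta$ the same key form decides the sign of $\delta$ plus a positive multiple of the degree, and hence gives the exact infimum of $\delta(f)/\deg(f)$. This holds with no further restriction when the numerator of $\delta(x)/\delta(y)\le 1$ is at least $3$, and beyond an explicit threshold otherwise. As a by-product we obtain the valuative Nagata conjecture for divisorial valuations with any number of Puiseux pairs.
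\end{abstract}

\section{Introduction}

\begin{notation}
Throughout, $\delta$ is a {\em divisorial semidegree} on $\cc[x,y]$, i.e.\ the order of pole along a curve at infinity on a normal compactification of $\cc^2$. After a linear change of coordinates we assume $0<\delta(x)\le\delta(y)$, and we write $\delta(x)/\delta(y)=p/q$ in lowest terms. Let $g_0,\dots,g_{n+1}$ be the key forms of $\delta$ \cite[Definition 2.4]{mondal}, and set
\[
d_\delta:=\delta(y),\qquad m_\delta:=\gcd(\delta(g_0),\dots,\delta(g_n)),\qquad
\alpha(\delta):=m_\delta\,\delta(g_{n+1})/d_\delta^2 .
\]
The number $\alpha(\delta)$ is the {\em skewness} of Favre and Jonsson \cite{eigen}.
\end{notation}

The main theorem of \cite{mondal} says that $\delta$ is non-negative on $\cc[x,y]$ iff $\delta(g_{n+1})\ge0$, and it settles positivity as well. When $\delta(g_{n+1})<0$ it does not say how negative $\delta$ gets. A natural measure of this is
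\[
\rho(\delta):=\inf\left\{\frac{\delta(f)}{d_\delta\deg(f)}: f\in\cc[x,y]\setminus\cc\right\}.
\]

\begin{example}\label{first-example}
Let $0<\epsilon<1$ be rational and $a_0,\dots,a_{12}\in\cc$ with $a_0\neq0$. Up to a positive factor, define $\delta(f)$ to be the degree in $x$ of $f$ after the substitution
\[
y=\sum_{i=0}^{12}a_ix^{(4-i)/3}+\xi x^{-(8+\epsilon)/3},
\]
where $\xi$ is an indeterminate. Then $\alpha(\delta)=-\epsilon/16$ for all choices of the $a_i$. If $(a_i)=(1,0,\dots,0)$, the polynomial $y^3-x^4$ has ratio $-\epsilon/16$. For very general $a_i$ no such polynomial is in sight. Corollary \ref{rho-cor} shows that then $\rho(\delta)=1-\sqrt{1+\epsilon/16}$, and that no polynomial attains this value.
\end{example}

To compute $\rho(\delta)$ one has to answer the sign question for the whole family
\[
\delta_c(f):=\delta(f)+c\,d_\delta\deg(f),\qquad c\ge0 .
\]

\begin{question}
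For which $c$ is $\delta_c$ non-negative on $\cc[x,y]\setminus\{0\}$, and for which $c$ is it positive on $\cc[x,y]\setminus\cc$?
\end{question}

The case $c=0$ is \cite[Theorem 1.4]{mondal}. For $c>0$, Example \ref{first-example} shows that the answer depends on the coefficients of the Puiseux series of $\delta$, and not only on its exponents. We answer the question when these coefficients are very general, the exponents (the {\em type} of $\delta$, Definition \ref{type-defn}) being arbitrary. Set
\[
c_0:=\begin{cases}0&\text{if }p\ge3,\\ 1/q^2&\text{if }p=2,\\ 1/q&\text{if }p=1<q,\\ 2&\text{if }p=q=1,\end{cases}
\qquad\qquad
\Delta_c:=m_\delta\,\delta(g_{n+1})+(2c+c^2)\,d_\delta^2 .
\]

\begin{thm}\label{main-thm}
\mbox{}
\begin{enumerate}
\item For every $\delta$ and every $c\ge0$ with $\Delta_c<0$, the function $\delta_c$ takes a negative value.
\item Assume that $\delta$ is very general in its type. Then
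\begin{enumerate}
\item for all $c\ge c_0$, $\delta_c$ is non-negative on $\cc[x,y]\setminus\{0\}$ iff $\Delta_c\ge0$;
\item for all $c>c_0$, $\delta_c$ is positive on $\cc[x,y]\setminus\cc$ iff $\Delta_c\ge0$.
\end{enumerate}
\end{enumerate}
In particular, if $p\ge3$, the last key form of a very general $\delta$ determines the sign of $\delta_c$ for every $c>0$.
\end{thm}

Assertion 1 is the usual volume bound, and is included for completeness. The new part is Assertion 2, which says that this bound is optimal.

\begin{cor}\label{rho-cor}
Assume $\delta(g_{n+1})<0$. Then $\rho(\delta)\le1-\sqrt{1-\alpha(\delta)}$. If $\delta$ is very general in its type and $\sqrt{1-\alpha(\delta)}\ge1+c_0$ (which is automatic for $p\ge3$), then
\[
\rho(\delta)=1-\sqrt{1-\alpha(\delta)} .
\]
If moreover $\sqrt{1-\alpha(\delta)}>1+c_0$ (again automatic for $p\ge 3$), the infimum is not attained.
\end{cor}

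\begin{rem}
Let $c>0$ be rational. Extend $\delta$ to $\cc(x,y)(X_0)$ by giving $X_0$ the weight $c\,d_\delta$, and restrict to $\cc[X_0,X_1,X_2]$, where $X_1=xX_0$ and $X_2=yX_0$. The result is a multiple of a divisorial semidegree. It is positive on non-constant polynomials iff $\delta_c$ is. So Theorem \ref{main-thm} also answers \cite[Question 1.3]{mondal} for a class of semidegrees in three variables.
\end{rem}

\begin{rem}\label{limits-remark}
For $p=1$ one cannot take $c_0=0$ (Example \ref{p1-example}). For $p=2$ we expect that one can, but we have not proved it: the range $0<c<1/q^2$ remains open, as does positivity at $c=1/q^2$. This range is the relevant one for \cite[Example 1.2]{mondal}.
\end{rem}

Mondal's theorem has been extended to finite sets of arbitrary valuations by Xie \cite{xie}. It has also been recast geometrically and carried over to Hirzebruch surfaces by Galindo, Monserrat and Moreno-\'Avila \cite{gm,gmma}. These results concern the sign of the valuations themselves, i.e.\ the case $c=0$.

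For $c>0$ the question is of Nagata type. Let $\nu$ be a divisorial valuation centered at a point of $\pp^2$, scaled to have value $1$ on the maximal ideal. Let $\hat\mu(\nu)$ be the supremum of $\nu(F)/\deg(F)$ over plane curves $F$. One always has $\hat\mu(\nu)\ge\vol(\nu)^{-1/2}$. Equality for very general $\nu$ with $\vol(\nu)^{-1}\ge9$ was conjectured in \cite{dhkrs} for quasimonomial valuations along a smooth germ, and in \cite{gmm} in general. Following OpenAI's proof of Nagata's conjecture \cite{openai}, Tevelev \cite[Theorem C]{tevelev} proved it along a smooth germ for rational weight greater than $9$; see \cite{bruce,ito,rollenske} for other surfaces. Tevelev's theorem is the closest earlier result. In our terms it is the case of Corollary \ref{rho-cor} where $p=q=1$, $\alpha(\delta)<-8$, and the series $\phi$ of \eqref{delta-phi} has integer exponents. Allowing arbitrary exponents gives the following.

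\begin{cor}\label{nagata-cor}
Let $\nu$ be a divisorial valuation centered at a point of $\pp^2$, very general among those with the same dual graph. If $\vol(\nu)^{-1}\ge9$, then $\hat\mu(\nu)=\vol(\nu)^{-1/2}$.
\end{cor}

\begin{rem}
Two ideas in the proof come from \cite{openai}: degenerating the plane to the normal cone of a curve, and degenerating an elliptic curve so as to obtain a triangle of exponents with real slopes. Bruce \cite{bruce} recast the second step using semistable models, and Proposition \ref{two-prop} is a variant of it. This does not reach small $c$, because there the auxiliary curve has only one place at infinity and the slopes cannot be varied. Our main addition is Proposition \ref{three-prop}, which uses a curve of genus two to split one valuation into three with prescribed real weights.
\end{rem}

\section{Preliminaries}

\subsection{Puiseux series and types}

Fix coprime integers $1\le p\le q$ and a field of characteristic zero. Let $\phi(t)$ be a Puiseux polynomial with non-negative exponents and $\phi(0)\ne0$, and let $r>0$ be real. With $\xi$ an indeterminate, set
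\begin{equation}\label{delta-phi}
\delta_{\phi,r}(f):=-\ord_t f\bigl(t^{-p},\,t^{-q}(\phi(t)+\xi t^r)\bigr).
\end{equation}
Terms of $\phi$ with exponent at least $r$ do not affect $\delta_{\phi,r}$. By \cite[Proposition 2.15]{mondal}, if $\delta$ is not a weighted degree, then $\delta=(d_\delta/q)\,\delta_{\phi,r}$ for some rational $r$ and some $\phi$ with complex coefficients and exponents in $[0,r)$.

\begin{defn}\label{type-defn}
The {\em type} of such a $\delta$ consists of $p,q,r$ and the characteristic exponents of $\phi$, i.e.\ those at which the common denominator of the exponents increases. The $\phi$ of a given type form a Zariski open subset of an affine space. {\em Very general} means outside a countable union of proper closed subsets of it. A weighted degree is the only member of its type.
\end{defn}

Let $s=s(\phi,r)$ be the average of $\min\{r,\ord_t(\phi-\phi^*)\}$ over all conjugates $\phi^*$ of $\phi$ over $\cc((t))$, including $\phi$ itself. It depends only on the type, and $s=r$ when $\phi\in\cc[t]$.

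\begin{lemma}\label{alpha-lemma}
If $\delta=(d_\delta/q)\,\delta_{\phi,r}$, then $\alpha(\delta)=(pq-s)/q^2$.
\end{lemma}

\begin{proof}
We use three facts from \cite[Proposition 2.20]{mondal}. The roots in $y$ of the monic polynomial $g_{n+1}$ are the conjugates over $\cc((1/x))$ of a series which differs from $t^{-q}\phi$ in order at least $r-q$. One has $\deg g_{n+1}=(q/p)\deg_yg_{n+1}$. Finally, $\alpha(\delta)=\delta(g_{n+1})/(d_\delta\deg g_{n+1})$.

As $\gcd(p,q)=1$, a proportion $1-1/p$ of the roots have leading coefficient different from $\phi(0)$. Each corresponding linear factor has value $q$ under $\delta_{\phi,r}$. The other roots are conjugate over $\cc((t))$, and their factors have average value $q-s$. Hence $\delta_{\phi,r}(g_{n+1})=(q-s/p)\deg_yg_{n+1}$, and the formula follows.
\end{proof}

\begin{defn}
The pair $(\phi,r)$ is {\em $(N,e)$-good} if $\delta_{\phi,r}(f)>-e$ for all non-zero $f$ with $\deg f\le N$.
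\end{defn}

\begin{rem}\label{open-remark}
The inequality $\delta_{\phi,r}(f)\le-e$ is a finite linear system in the coefficients of $f$. The entries of its matrix are polynomials over $\qq$ in the coefficients of $\phi$. So goodness is a Zariski open condition on $\phi$, and if it holds for some $\phi$ over an extension field of $\cc$, then it holds for some $\phi$ over $\cc$. Goodness is also preserved when $r$ decreases.
\end{rem}

\subsection{Degenerations}

For a space $U$ of power series in $z$, let $\ini(U)$ be the span of the lowest order terms of its elements, and let $U_\lambda:=\{F(\lambda z):F\in U\}$. Each non-zero term $gz^j$ of an element of $\ini(U)$ is itself the lowest order term of an element of $U$.

\begin{lemma}\label{initial-lemma}
Let $U,U'$ be subspaces of $\prod_{j\ge0}A_jz^j$, where the $A_j$ are vector spaces. Assume that $\dim U<\infty$ and that $U'$ contains all series of sufficiently high order. If $\ini(U)\cap U'=0$, then $U_\lambda\cap U'=0$ for all but finitely many $\lambda$.
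\end{lemma}

\begin{proof}
Choose a basis $F_k$ of $U$ with linearly independent lowest order terms, of orders $j_k$. Modulo $U'$, the vectors $\lambda^{-j_k}F_k(\lambda z)$ are polynomial in $\lambda$, and they are independent at $\lambda=0$.
\end{proof}

The first application removes the characteristic exponents.

\begin{lemma}\label{type-lemma}
Fix a type, with invariants $r$ and $s$. If $(\phi_0,s)$ is $(N,e)$-good for some $\phi_0\in\cc[t]$, then $(\phi,r)$ is $(N,e)$-good for general $\phi$ of that type.
\end{lemma}

\begin{proof}
Put $w:=t^qy-\phi_0(t)$ and $V:=\{t^{qN}f:\deg f\le N\}\subset\cc[[t,w]]$. Let $I_0$ be the ideal generated by the monomials $t^iw^j$ with $i+sj\ge qN+e$. The hypothesis says that $V\cap I_0=0$.

Let $\psi$ be the sum of the powers of $t$ whose exponents are the characteristic exponents of the type. Put $\nu(G):=\ord_tG(t,\psi+\xi t^r)$ and $I:=\{G:\nu(G)\ge qN+e\}$. Suppose $G=t^iG_1$, where $G_1(0,w)$ has finite order $j$. We claim that
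\begin{equation}\label{weierstrass}
\nu(G)\le i+sj .
\end{equation}
By Weierstrass preparation, $G_1$ is a unit times $\prod_{k=1}^j(w-\chi_k)$ for Puiseux series $\chi_k$. Thus $\nu(G)=i+\sum_k\min\{r,\ord(\psi-\chi_k)\}$. By Galois invariance we may average this over the conjugates $\psi^*$ of $\psi$. If $\psi^0$ is a conjugate closest to $\chi_k$, then $\ord(\psi^*-\chi_k)\le\ord(\psi^*-\psi^0)$ for all $\psi^*$. So each $k$ contributes at most $s$, which proves \eqref{weierstrass}.

Let $J\subset I\cap I_0$ be a power of the maximal ideal, and identify $\cc[[t,w]]/J$ with the span of the monomials outside $J$. By \eqref{weierstrass}, the lowest order terms in $t$ of elements of $I/J$ lie in $I_0/J$. Apply Lemma \ref{initial-lemma} with $z=t$, $U=I/J$ and $U'$ the image of $V$. For general $\lambda$, no non-zero element of $V$ has the form $G(\lambda t,w)$ with $G\in I$. This means that $(\phi_0(t)+\psi(\lambda t),r)$ is $(N,e)$-good. Truncated at $t^r$, this series has the given type, and Remark \ref{open-remark} concludes the proof.
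\end{proof}

\begin{notation}
Let $C$ be a smooth projective curve and $a\in C$. Let $F=\sum g_jz^j$ be a polynomial whose coefficients are rational functions on $C$. For a rational function $\zeta$ write $F=\sum_jF^{[j]}(\zeta)\,(z-\zeta)^j$. For real $\omega$ set
\[
v_{a,\zeta,\omega}(F):=\min_j\bigl(\ord_aF^{[j]}(\zeta)+\omega j\bigr),\qquad
\deg_{a,\omega}(F):=\max_j\bigl(\omega j-\ord_ag_j\bigr).
\]
Both are additive on products. For a divisor $H$, $L(H)$ denotes its Riemann--Roch space.
\end{notation}

The second application replaces the plane by the normal cone of a curve.

\begin{lemma}\label{cone-lemma}
Let $C$ be a smooth projective curve over an algebraically closed field $K\supset\cc$. Let $O\in C$, and let $B$ be a reduced effective divisor of degree $k\ge0$ not containing $O$. Let $x,y\in K(C)$ have polar divisors $pO+B$ and $H:=qO+B$, and assume that $y/x$ takes distinct values in $\pp^1$ at the points of $O+B$. Put
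\[
D:=q+k,\qquad\beta:=q(p+k),\qquad W:=\bigoplus_{j\ge0}L\bigl((N-Dj)H\bigr)z^j .
\]
Let $\omega>0$ and let $\zeta\in K(C)$ satisfy $\ord_O\zeta>-\beta$. If $v_{O,\zeta,\omega}(F)<e$ for all non-zero $F\in W$, then $(\phi,\beta+\omega)$ is $(N,e)$-good for some $\phi\in\cc[t]$.
\end{lemma}

\begin{proof}
Choose a formal parameter $t$ at $O$ with $x=t^{-p}$, and write $y=t^{-q}\phi_0(t)$ on $C$. Let $P\in K[x,y]$ be the characteristic polynomial of $y$ over $K(x)$. Its roots are the expansions of $y$ at the poles of $x$. These are the $p$ conjugates of $t^{-q}\phi_0$, and $k$ series with leading terms of degree one in $x$. Their leading terms are pairwise distinct. So $P$ is irreducible and is the equation of the image of $C$ in the plane. Also $\deg P\ge\deg_xP(x,0)=D$.

Now regard $x,y$ as coordinates on the plane, and substitute $x=t^{-p}$, $y=t^{-q}w$. The factorization of $P$ shows that $Z:=t^\beta P$ is a unit times $w-\phi_0(t)$ in $K[[t,w-\phi_0(0)]]$. This ring therefore equals $K[[t,Z]]$. Write $z$ for $P$. The polynomials of degree at most $N$ become a subspace $U$ of $t^{-qN}K[[t,t^\beta z]]$, and $v_{O,\zeta,\omega}$ extends to the latter space because $t^\beta\zeta\in tK[[t]]$.

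If $f=P^jg\in U$ with $P\nmid g$, then $\deg g\le N-Dj$, and the lowest order term of $f$ in $z$ is $g|_C\,z^j$. Hence $\ini(U)\subset W$. By Lemma \ref{initial-lemma}, for general $\lambda$,
\[
v_{O,\lambda\zeta,\omega}(f)=v_{O,\zeta,\omega}\bigl(f(t,\lambda z)\bigr)<e\qquad\text{for all non-zero }f\in U.
\]
The series $Z-\lambda t^\beta\zeta$ is a unit times $w-\phi(t)$ for some $\phi\in K[[t]]$ with $\phi(0)=\phi_0(0)$. Thus $v_{O,\lambda\zeta,\omega}=-\delta_{\phi,\beta+\omega}$ on $U$. Truncate $\phi$ and apply Remark \ref{open-remark}.
\end{proof}

\subsection{Curves with two rational components}\label{curves-section}

From now on $K$ is the completed field of Puiseux series in $\varepsilon$ over $\cc$; it is algebraically closed. Take two or three distinct complex numbers $a_i$ and positive rationals $l_i$. Let $C$ be the smooth projective curve over $K$ given by
\[
Y^2=\prod_i\bigl((X-a_i)^2-\varepsilon^{l_i}\bigr).
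\]
Its genus is one or two, respectively. The equation gives a semistable model whose special fiber has two components $T$ and $T'$, namely $Y=\pm\prod(X-a_i)$. Each is a projective line with coordinate $X$. They meet at the nodes $X=a_i$, which have thickness $l_i$. One of the two points of $C$ over $X=\infty$ specializes to $T$, and the other to $T'$. Define the {\em weights}
\[
\pi_i':=l_i^{-1}\Big/\sum_jl_j^{-1}.
\]
Every tuple of positive rationals with sum $1$ arises in this way.

Let $|\cdot|_T$ be the absolute value on $K(C)$ attached to $T$. A function $g$ with $|g|_T\le1$ has a reduction $\bar g\in\cc(T)$, which is non-zero iff $|g|_T=1$. The {\em skeleton} is the metric graph with vertices $T,T'$ and edges of lengths $l_i$. For $|g|_T=1$, the slope formula (\cite[Theorem 5.15]{bpr}, \cite[Theorems 4.4 and 4.5]{ab}) gives the following.
\begin{enumerate}
\item[(S1)] The order of $\bar g$ at a smooth point of the special fiber on $T$ is the degree of the part of $\operatorname{div}(g)$ specializing to that point.
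\item[(S2)] The function $-\log|g|$ is continuous and piecewise affine on the skeleton. Its outgoing slope at $T$ along the $i$-th edge is $\ord_{a_i}\bar g$. At each point of the skeleton, the sum of its outgoing slopes is minus the degree of the part of $\operatorname{div}(g)$ retracting to that point.
\end{enumerate}

\begin{lemma}\label{sweep-lemma}
Let $|g|_T=1$, and assume that no pole of $g$ specializes to a node. Let $b$ be the degree of the part of $\operatorname{div}(g)$ specializing to $T'\setminus T$. Then $\ord_{a_i}\bar g\ge\pi_i'b$ for all $i$.
\end{lemma}

\begin{proof}
By (S2), $-\log|g|$ is concave on each edge. Orient the edges from $T$ to $T'$. Let $\mu_i$ and $\mu_i'$ be the initial and final slopes on the $i$-th edge, and let $A$ be the increment of $-\log|g|$ from $T$ to $T'$. Then $\mu_i\ge A/l_i\ge\mu_i'$, and $\sum\mu_i'=b$. Hence $A\sum l_j^{-1}\ge b$, and $\ord_{a_i}\bar g=\mu_i\ge\pi_i'b$.
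\end{proof}

\begin{rem}\label{perturb-remark}
Let $\pi_i$ be positive reals with sum $1$, and fix a finite set of reals $b$. If the weights $\pi_i'$ are close enough to the $\pi_i$, then for each of these $b$, an {\em integer} which is at least $\pi_i'b$ is at least $\pi_ib$. It is strictly greater than $\pi_ib$ whenever $(\pi_i'-\pi_i)b>0$.
\end{rem}

\section{Proofs}

We first prove two bounds of the kind required by Lemma \ref{cone-lemma}, on curves with two and three nodes respectively.

\begin{prop}\label{two-prop}
Let $\kappa_1,\eta>0$ and $\kappa_2>1$, and let $d_1,d_2>0$. Put $\kappa_0:=\kappa_1+\kappa_2$, $d_0:=d_1+d_2$, and
\[
j_0:=\frac{d_0}{\kappa_0+\eta},\qquad\omega:=\kappa_2+2\eta+\frac{\eta^2}{\kappa_0},\qquad e:=d_2+\frac{\eta d_0}{\kappa_0}.
\]
Assume $\kappa_2j_0\ne d_2$. Then there are a curve $C$ of genus one over $K$, distinct points $O,b_1,b_2\in C$, and $\zeta\in K(C)$ regular at $O$, with the following property. If $F=\sum g_jz^j\ne0$ has coefficients regular outside $\{O,b_1,b_2\}$, and
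\[
\ord_Og_j\ge\kappa_1j-d_1,\qquad\ord_{b_1}g_j+\ord_{b_2}g_j\ge\kappa_2j-d_2\qquad\text{for all }j,
\]
then $v_{O,\zeta,\omega}(F)<e$.
\end{prop}

\begin{proof}
Put $h:=\lfloor\eta\rfloor+1$, $\pi_1:=(h-\eta)/\kappa_2\in(0,1)$ and $\pi_2:=1-\pi_1$. Take $C$ as in Section \ref{curves-section} with two nodes. Choose its weights close to $(\pi_1,\pi_2)$, and such that $\pi_2'-\pi_2$ has the sign of $\kappa_2j_0-d_2$. Let $O$ be the point over $X=\infty$ which specializes to $T$; we write $O$ also for its specialization. Let $b_1,b_2$ specialize to $T'\setminus T$. Put $\zeta:=\bigl((X-a_2)/(X-a_1)\bigr)^h$.

Scale $F$ so that $\max|g_j|_T=1$, and let $\bar F=\sum\bar g_jz^j$. Only indices $j\le d_0/\kappa_0$ occur. By (S1), Lemma \ref{sweep-lemma} and Remark \ref{perturb-remark}, the $\bar g_j$ are regular outside $\{O,a_1,a_2\}$ and
\[
\deg_{O,\kappa_1}\bar F\le d_1,\qquad\deg_{a_1,\pi_1\kappa_2}\bar F\le\pi_1d_2,\qquad\deg_{a_2,\pi_2\kappa_2}\bar F\le\pi_2d_2 .
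\]
In addition,
\begin{equation}\label{strict-two}
\ord_{a_2}\bar g_j>\pi_2(\kappa_2j-d_2)\quad\text{whenever}\quad(\kappa_2j-d_2)(\kappa_2j_0-d_2)>0 .
\end{equation}

Write $\bar F=(z-\bar\zeta)^iG$, where $G=\sum_{j=0}^mG_jz^j$, $G_m\ne0$, and $\gamma:=G(\bar\zeta)\neq0$. The $G_j$ and $\gamma$ are regular outside $\{O,a_1,a_2\}$. The three degrees of $z-\bar\zeta$ are $\kappa_1$, $h=\pi_1\kappa_2+\eta$ and $\pi_2\kappa_2$. Therefore
\begin{equation}\label{G-bounds}
\deg_{O,\kappa_1}G\le d_1-i\kappa_1,\quad\deg_{a_1,\pi_1\kappa_2}G\le\pi_1d_2-ih,\quad\deg_{a_2,\pi_2\kappa_2}G\le\pi_2(d_2-i\kappa_2).
\end{equation}
The orders of $G_m$ at the three points have non-positive sum. Adding the inequalities \eqref{G-bounds} thus gives
\begin{equation}\label{m-bound}
\kappa_0m\le d_0-i(\kappa_0+\eta).
\end{equation}
Applying \eqref{G-bounds} to the terms of $\gamma=\sum G_j\bar\zeta^j$ gives
\begin{equation}\label{gamma-bounds}
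-\ord_{a_1}\gamma\le\pi_1d_2-ih+\eta m,\qquad-\ord_{a_2}\gamma\le\pi_2(d_2-i\kappa_2).
\end{equation}
Consequently
\[
\ord_O\gamma\le d_2-i(\kappa_2+\eta)+\eta m\le e-i\omega .
\]

Suppose that $\ord_O\gamma=e-i\omega$. Then \eqref{m-bound} and \eqref{gamma-bounds} are equalities. Equality in \eqref{m-bound} implies $i\le j_0\le i+m$. It also implies that $G_m=\bar g_{i+m}$ has order exactly $\pi_2(\kappa_2(i+m)-d_2)$ at $a_2$. Next, $\gamma$ and $\bar g_i$ both differ from $G_0$ by linear combinations of the $G_j\bar\zeta^j$ with $j\ge1$. These have order greater than $\pi_2(\kappa_2i-d_2)$ at $a_2$. So equality in \eqref{gamma-bounds} gives $\ord_{a_2}\bar g_i=\pi_2(\kappa_2i-d_2)$. But \eqref{strict-two} applies to $j=i$ or to $j=i+m$, a contradiction.

Hence $\ord_O\gamma+i\omega<e$. Now $\gamma$ is the reduction of $F^{[i]}(\zeta)$, and no pole of this function other than $O$ has the same specialization as $O$. By (S1), $\ord_OF^{[i]}(\zeta)\le\ord_O\gamma$, which proves the proposition.
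\end{proof}

\begin{prop}\label{three-prop}
Let $\kappa\ge2$, $0<c\le1/\kappa$, $d>0$ and $\sigma:=\kappa(2c+c^2)$. Then there are a curve $C$ of genus two over $K$, a non-Weierstrass point $O\in C$, and $\zeta\in K(C)$ with $\ord_O\zeta\ge-2$, with the following property. If $F=\sum g_jz^j\neq0$ has coefficients regular outside $O$, and $\ord_Og_j\ge\kappa j-d$ for all $j$, then $v_{O,\zeta,\sigma}(F)<cd$.
\end{prop}

\begin{proof}
Put
\[
\pi_1=\pi_2:=\frac1{2+c},\qquad\pi_3:=\frac c{2+c},\qquad\theta:=\pi_2+c,\qquad\ell:=\frac d{\kappa(1+c)} .
\]
Then $1-\pi_2<\theta<1$. Also $\sigma\pi_1=\sigma\pi_2=\kappa c\le1$ and $\sigma\pi_3=\kappa c^2$. Fix distinct $a_1,a_2,a_3\in\cc$. Let $R$ be the ring of rational functions on $\pp^1$ which are regular outside these points, and set $o_i(g):=\ord_{a_i}g+\kappa c\pi_i\ell$. Then
\begin{equation}\label{sum-o}
o_1(g)+o_2(g)+o_3(g)\le\kappa c\ell\qquad\text{for all non-zero }g\in R.
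\end{equation}
Given $z_1,z_2,z_3\in\cc$, consider the following conditions on $F=\sum g_jz^j\in R[z]$, for $i=1,2,3$:
\begin{enumerate}
\item[(B$_i$)] $o_i(g_j)\ge\kappa\pi_i(j-\ell)$ for all $j$;
\item[(A$_i$)] $o_i\bigl(F^{[j]}(z_i)\bigr)\ge\sigma\pi_i(\ell-j)$ for all $j$, with strict inequality if $i=1$ and $j\ge\theta\ell$.
\end{enumerate}
In Steps 1 and 2 we show that for $(z_1,z_2,z_3)=(0,\Lambda,1)$ with $\Lambda$ general, only $F=0$ satisfies all six conditions. Step 3 transfers this to a curve of genus two.

\paragraph{Step 1: lowest order terms.} Let $U$ be the finite dimensional space defined by all the conditions except (A$_3$), with $z_1=0$ and $z_2=1$. Let $gz^j$ be the lowest order term of $F=z^jG\in U$. We claim that
\begin{equation}\label{tent}
o_3(g)\le\kappa c^2\,\frac j\theta\qquad\text{and}\qquad o_3(g)\le\kappa c^2\,\frac{\ell-j}{1-\theta},
\end{equation}
and that the second inequality is strict if $j\ge\theta\ell$. By \eqref{sum-o} and (A$_1$),
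\begin{equation}\label{o3}
o_3(g)\le\kappa cj-o_2(g),\qquad\text{strictly if }j\ge\theta\ell .
\end{equation}
Write $G=\sum_{k=0}^mG_kz^k$ with $G_m\ne0$. Let $u:=\min_ko_2(G_k)$, so that $o_2(g)\ge u$. Let $\mu$ be the largest index attaining this minimum. Then $o_2(G^{[\mu]}(1))=u$. Condition (A$_2$) is a lower bound on the valuation $v_{a_2,1,\kappa c}$, which vanishes on $z$, so $G$ satisfies (A$_2$) as well. Together with (B$_2$) for $F$, this gives
\[
u\ge\kappa c(\ell-\mu),\qquad u\ge\kappa\pi_2(j+\mu-\ell).
\]
Multiply these by $\pi_2$ and $c$ respectively and add. We obtain $\theta u\ge\kappa c\pi_2j$. With \eqref{o3}, this is the first inequality of \eqref{tent}.

Since $\mu\le m$, we also have $u\ge\kappa c(\ell-m)$. So \eqref{o3} gives $o_3(g)\le\kappa c(j+m-\ell)$, strictly if $j\ge\theta\ell$. Apply \eqref{sum-o} to $G_m=g_{j+m}$, using $o_2(G_m)\ge u$, (B$_1$) and (B$_3$):
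\[
\kappa c(\ell-m)+\kappa(1-\pi_2)(j+m-\ell)\le\kappa c\ell .
\]
This rearranges to $(1-\theta)(j+m-\ell)\le c(\ell-j)$, and the claim follows.

\paragraph{Step 2: the third point.} Suppose that a non-zero $F=\sum g_jz^j\in\ini(U)$ satisfies (A$_3$) with $z_3=1$. Write $\min_jo_3(g_j)=\kappa c^2\tau$. Let $j_-$ and $j_+$ be the least and greatest indices attaining this minimum. By \eqref{tent}, $j_-\ge\theta\tau$. Moreover $j_+<\ell-(1-\theta)\tau$. Indeed, if $j_+\ge\theta\ell$ this is the strict part of the claim. Otherwise $\tau<\ell$, and so $\ell-(1-\theta)\tau>\theta\ell>j_+$.

The leading coefficient of $F$ at $a_3$ is $z^{j_-}$ times a polynomial in $z$ of degree $j_+-j_-$. It therefore vanishes at $z=1$ to some order $\mu\le j_+-j_-<\ell-\tau$. Then
\[
o_3\bigl(F^{[\mu]}(1)\bigr)=\kappa c^2\tau<\kappa c^2(\ell-\mu),
\]
which contradicts (A$_3$).

By Lemma \ref{initial-lemma}, for general $\lambda$ no non-zero element of $U_\lambda$ satisfies (A$_3$). The conditions (B$_i$) and (A$_1$) are invariant under scaling of $z$. So $U_\lambda$ is defined by the same five conditions as $U$, with $z_2=\Lambda:=1/\lambda$. Fix such a $\Lambda$.

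\paragraph{Step 3: the curve.} Take $C$ as in Section \ref{curves-section} with three nodes. Choose its weights close to $(\pi_1,\pi_2,\pi_3)$, with $\pi_1'<\pi_1$. Let $O$ be the point over $X=\infty$ which specializes to $T'$. The hyperelliptic map $X$ is unramified there, so $O$ is not a Weierstrass point. Let $\zeta\in\cc[X]$ have degree at most $2$ and take the values $0,\Lambda,1$ at $a_1,a_2,a_3$.

Suppose that $F$ is as in the statement, but $\ord_OF^{[j]}(\zeta)\ge cd-\sigma j$ for all $j$. Scale $F$ so that $\max|g_j|_T=1$. By (S1), its reduction $\bar F$ is a non-zero element of $R[z]$. The functions $g_j$ and $F^{[j]}(\zeta)$ have poles only over $X=\infty$, and only indices $j\le d/\kappa$ occur. By Lemma \ref{sweep-lemma} and Remark \ref{perturb-remark},
\[
\ord_{a_i}\bar g_j\ge\pi_i(\kappa j-d),\qquad\ord_{a_i}\bar F^{[j]}(\bar\zeta)\ge\pi_i(cd-\sigma j).
\]
The last inequality is strict for $i=1$ and $j>cd/\sigma=(1-\pi_2)\ell$, and in particular for $i=1$ and $j\ge\theta\ell$. After substituting $d=\kappa(1+c)\ell$, these are the conditions (B$_i$) and (A$_i$), with $\bar\zeta$ in place of $z_i$. Finally, $\ord_{a_i}(z_i-\bar\zeta)\ge1\ge\sigma\pi_i$ and
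\[
\bar F^{[j]}(z_i)=\sum_{k\ge j}\binom kj\bar F^{[k]}(\bar\zeta)\,(z_i-\bar\zeta)^{k-j}.
\]
So (A$_i$) itself holds, including its strict part. This contradicts Step 2.
\end{proof}

\begin{prop}\label{good-prop}
Let $c>c_0$ and $N\ge1$. Put $\kappa:=q^2$, $\sigma:=\kappa(2c+c^2)$ and $d:=qN$. Then $(\phi,pq+\sigma)$ is $(N,cd)$-good for some $\phi\in\cc[t]$.
\end{prop}

\begin{proof}
The following three cases cover all $c>c_0$. In each we verify the hypotheses of Lemma \ref{cone-lemma} with $e=cd$ and $\beta+\omega=pq+\sigma$.

\paragraph{Case 1: $c>k/q$, where $k=2$ if $q=1$ and $k=1$ otherwise.} Put $D=q+k$, and apply Proposition \ref{two-prop} with
\[
d_1=qN,\quad\kappa_1=qD,\quad d_2=kN,\quad\kappa_2=kD,\quad\eta=D(cq-k).
\]
Here $\kappa_0=D^2$, $d_0=DN$ and $j_0<N/D=d_2/\kappa_2$. One finds $e=cd$ and
\[
\omega=(D+\eta/D)^2-qD=\sigma-kq,
\]
so that $\beta+\omega=pq+\sigma$. Let $B=b_1+\dots+b_k$, and take general $x\in L(pO+B)$ and $y\in L(qO+B)$. These linear systems have degree at least $2$ on a curve of genus one, so $x$ and $y$ have the required polar divisors. If $p<q$, then $y/x$ is infinite at $O$ and finite at $b_1$. If $p=q=1$, then $1,x,y$ embed $C$ as a cubic, so $y/x$ separates $O,b_1,b_2$. All non-zero elements of $W$ satisfy the hypotheses of Proposition \ref{two-prop}, and Lemma \ref{cone-lemma} applies.

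\paragraph{Case 2: $p\ge2$ and $1/\kappa<c\le1/q$.} Apply Proposition \ref{two-prop} with
\[
d_1=d,\quad\kappa_1=\kappa,\quad d_2=d/\kappa,\quad\kappa_2=2+1/\kappa,\quad\eta=(\kappa+1)(c-1/\kappa).
\]
Here $\kappa_0=(\kappa+1)^2/\kappa$. One finds $e=cd$, $\omega=\sigma$ and
\[
j_0=\frac d{\kappa(1+c)}>\frac d{2\kappa+1}=\frac{d_2}{\kappa_2}.
\]
Denote the resulting function by $\zeta_0$. Since $p,q\ge2$, there are functions $x,y$ on $C$ with polar divisors $pO$ and $qO$. We use Lemma \ref{cone-lemma} with $B=0$, so that $\beta=pq$ and $W=\bigoplus_jL((d-\kappa j)O)z^j$.

Let $\chi$ have polar divisor $O+b_1$, and expand the elements of $W$ in powers of $z-\chi$. Let $F=(z-\chi)^jG\in W$ with $g:=G(\chi)\ne0$, and let $m:=\deg_zG$. The coefficients of $G$ are regular outside $\{O,b_1\}$. By additivity of the degrees,
\[
\deg_{O,\kappa}G\le d-\kappa j,\qquad\deg_{b_1,0}G\le-j .
\]
The leading coefficient of $G$ thus vanishes at $b_1$ to order at least $j$. Its only possible pole is $O$, of order at most $d-\kappa j-\kappa m$. Hence $m\le(d-j)/\kappa-j$, and
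\[
\ord_Og\ge\kappa j-d,\qquad\ord_{b_1}g\ge j-m\ge\kappa_2j-d_2 .
\]
So Proposition \ref{two-prop} applies to the initial space of $W$ in the variable $z-\chi$. By Lemma \ref{initial-lemma}, for general $\lambda$ the function $\zeta:=\chi+\lambda\zeta_0$ satisfies $v_{O,\zeta,\sigma}(F)<cd$ for all non-zero $F\in W$. As $\ord_O\zeta=-1>-pq$, Lemma \ref{cone-lemma} applies.

\paragraph{Case 3: $p\ge3$ and $0<c\le1/\kappa$.} Take $C,O,\zeta$ from Proposition \ref{three-prop}. At a non-Weierstrass point of a curve of genus two, the only gaps are $1$ and $2$. So there are functions $x,y$ with polar divisors $pO$ and $qO$. Since $\ord_O\zeta\ge-2>-pq$, Lemma \ref{cone-lemma} applies with $B=0$ and $\omega=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Write $\alpha=\alpha(\delta)$, so that $\Delta_c=d_\delta^2(\alpha+2c+c^2)$. If $\delta$ is a weighted degree, then $\Delta_c>0$ and $\delta$ is positive on non-constant polynomials. We may therefore assume that it is not.

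For Assertion 1 we argue as in \cite{mondal}. By \cite[Proposition 2.10]{mondal}, there is a normal projective compactification of $\cc^2$ with exactly two curves $C_1,C_2$ at infinity, corresponding to $\deg$ and $\delta$. Their intersection matrix is the inverse of
\[
\begin{pmatrix}1&d_\delta\\ d_\delta&\alpha d_\delta^2\end{pmatrix}.
\]
If $\Delta_c<0$, choose a rational $c'$ with $c<c'<\sqrt{1-\alpha}-1$, and let $M:=C_1-c'd_\delta C_2$. Then $M^2=1-(1+c')^2/(1-\alpha)>0$, and $M$ has intersection number $1$ with the pull-back of a line. By Riemann--Roch, some positive multiple $NM$ has a non-zero section. This is a polynomial $f$ with $\deg f\le N$ and $\delta(f)\le-c'd_\delta N$. Hence $\delta_c(f)<0$, and $f$ is not constant. This also proves the `only if' parts of Assertion 2.

Now fix a type, and let $c>c_0$ satisfy $\Delta_c\ge0$. By Lemma \ref{alpha-lemma}, this means $s\le pq+q^2(2c+c^2)$. Let $N\ge1$. By Proposition \ref{good-prop} and Remark \ref{open-remark}, some pair $(\phi_0,s)$ with $\phi_0\in\cc[t]$ is $(N,cqN)$-good. By Lemma \ref{type-lemma}, $(\phi,r)$ is $(N,cqN)$-good for general $\phi$ of the given type. For very general $\phi$ this holds for all $N$ at once. Taking $N=\deg f$, we get $\delta_c(f)>0$ for every non-constant $f$.

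Since $\delta_c$ increases with $c$, countably many values of $c$ suffice to treat all $c>c_0$ with $\Delta_c\ge0$. So one very general $\phi$ works for all of them, which proves 2(b). Assertion 2(a) follows, by letting $c$ decrease to $c_0$ if $\Delta_{c_0}\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rho-cor}]
The function $\delta_c$ is non-negative iff $\rho(\delta)\ge-c$, and $\Delta_c\ge0$ iff $c\ge\sqrt{1-\alpha(\delta)}-1$. So Assertion 1 of Theorem \ref{main-thm} gives the inequality. Assertion 2 with $c=\sqrt{1-\alpha(\delta)}-1$ gives the rest.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nagata-cor}]
Take as line at infinity a general line through the center of $\nu$, and choose general affine coordinates on its complement. Then $p=q=1$, the local equation of the line is $t=1/x$, and $-\nu=\delta_{\phi,r}$ for some $\phi$ and $r$. Fixing the dual graph of $\nu$ amounts to fixing the type of $\delta$. The number $s=1-\alpha(\delta)$ is the local skewness of $\nu$, which equals $\vol(\nu)^{-1}$ \cite[Chapter 3]{tree}. A curve of degree $N$ with affine equation $f$ has value $\nu(t^Nf)=N-\delta_{\phi,r}(f)$. Hence $\hat\mu(\nu)=1-\rho(\delta)$. Since $\sqrt s\ge3=1+c_0$, Corollary \ref{rho-cor} gives $\hat\mu(\nu)=\sqrt s$.
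\end{proof}

\begin{example}[A threshold is necessary when $p=1$]\label{p1-example}
Let $p=1$, $\phi\in\cc[t]$ and $\delta=\delta_{\phi,q+1}$, where $\deg\phi\le q$. By Lemma \ref{alpha-lemma}, $\alpha(\delta)=-1/q^2$. The polynomial $f=y-x^q\phi(1/x)$ has degree $q$, and $\delta(f)=-1$. Thus, for {\em every} $\delta$ of this type,
\[
\rho(\delta)\le-1/q^2<1-\sqrt{1+1/q^2}.
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{ab} O.~Amini and M.~Baker, {\em Linear series on metrized complexes of algebraic curves}, arXiv:1204.3508.

\bibitem{bpr} M.~Baker, S.~Payne and J.~Rabinoff, {\em On the structure of nonarchimedean analytic curves}, arXiv:1404.0279.

\bibitem{bruce} J.~Bruce, {\em A tropical viewpoint on the Nagata--Biran--Szemberg conjecture}, arXiv:2610.41931.

\bibitem{dhkrs} M.~Dumnicki, B.~Harbourne, A.~K\"uronya, J.~Ro\'e and T.~Szemberg, {\em Very general monomial valuations of $\pp^2$ and a Nagata type conjecture}, Comm. Anal. Geom. 25 (2017).

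\bibitem{tree} C.~Favre and M.~Jonsson, {\em The valuative tree}, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem{eigen} C.~Favre and M.~Jonsson, {\em Eigenvaluations}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).

\bibitem{gm} C.~Galindo and F.~Monserrat, {\em The cone of curves and the Cox ring of rational surfaces given by divisorial valuations}, Adv. Math. 290 (2016).

\bibitem{gmma} C.~Galindo, F.~Monserrat and C.-J.~Moreno-\'Avila, {\em Non-positive and negative at infinity divisorial valuations of Hirzebruch surfaces}, arXiv:1811.10888.

\bibitem{gmm} C.~Galindo, F.~Monserrat and J.~J.~Moyano-Fern\'andez, {\em Minimal plane valuations}, J. Algebraic Geom. 27 (2018); arXiv:1609.05236.

\bibitem{ito} A.~Ito, {\em Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies}, arXiv:2612.12634.

\bibitem{mondal} P.~Mondal, {\em How to determine the sign of a valuation on $\cc[x,y]$?}, arXiv:1301.3172. Numbering refers to the version of January 2013.

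\bibitem{openai} OpenAI, {\em Nagata's conjecture for plane curves}, preprint, September 2026, github.com/openai/math.

\bibitem{rollenske} S.~Rollenske, {\em Transforming local positivity: from minimal valuations to irrational Seshadri constants}, arXiv:2611.18289.

\bibitem{tevelev} J.~Tevelev, {\em On OpenAI's proof of the Nagata conjecture}, arXiv:2610.30050.

\bibitem{xie} J.~Xie, {\em Intersection of valuation rings in $k[x,y]$}, arXiv:1403.6052.

\end{thebibliography}

\end{document}
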